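\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sparse Random Sets Are Determined by Their Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
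Two finite subsets of an abelian group are \emph{homometric} if they have the same multiset of differences. Translates and reflections of a set are homometric to it, and the beltway and turnpike problems ask, in $\Z/n\Z$ and in $\Z$ respectively, what else can be. For a sparse random $k$-subset of an interval of length $n$, uniqueness was known for $k=O(n^{1/2-\varepsilon})$, that is, until the difference set begins to fill its range. We settle the uniqueness question for sparse random sets, in both problems. There is an absolute constant $p_0>0$ such that, for every $k\le p_0n$, almost every $k$-subset of $\Z/n\Z$ or of $\{1,\dots,n\}$ is determined by its differences up to translation and reflection. The same holds in finite abelian groups of bounded rank and in lattice cubes. The proof has a parallel in the separation of scales found by Jeong and Miller: representation counts retain Poisson fluctuations long after the difference set has become saturated. We show that any unrelated set reproducing these fluctuations would give a description of the random set which is too short to exist.
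\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

In a reconstruction problem, one observes an object through a statistic which forgets part of its structure, and asks whether the object can still be identified. Worst cases are often ambiguous or intractable while typical cases are well behaved. For instance, almost every graph is determined by its vertex-deleted subgraphs \cite{Bol}, and almost every subset of $\Z/n\Z$ is determined up to translation by its triple correlation \cite{RS98}.

This paper concerns the pair correlation. For a finite subset $A$ of an abelian group, let $r_A(t)$ count the representations $t=a-a'$ with $a,a'\in A$. This is the information recorded by an X-ray diffraction experiment, and the question of whether it determines $A$ goes back to Patterson \cite{Pat}. It cannot distinguish $A$ from a translate or a reflection, and there may be further ambiguities: in $\Z/8\Z$, the sets $\{0,1,3,4\}$ and $\{0,1,2,5\}$ have the same differences. Rosenblatt and Seymour \cite{RS82} described such pairs algebraically. Recovering $A$ from $r_A$ is called the \emph{turnpike problem} in $\Z$ and the \emph{beltway problem} in $\Z/n\Z$; see \cite{LSS}. In applications the set is usually sparse, which leads to the following question.
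\begin{quote}
\emph{For which $k=o(n)$ is a random $k$-subset of $\Z/n\Z$, or of $\{1,\dots,n\}$, determined by its differences up to translation and reflection?}
\end{quote}

Earlier answers require coincidences among the differences to be rare. A set of integers with distinct differences is determined unless it has six elements \cite{BG}, which covers $k=o(n^{1/4})$. Jaganathan and Hassibi \cite{JH} (see also \cite{JOH}) reached $k=O(n^{1/2-\varepsilon})$ on the line, by a polynomial-time algorithm. We know of no result that passes the scale $n^{1/2}$, either for sparse sets on the line or in the cyclic setting. At a fixed density on the line, uniqueness can be deduced from irreducibility theorems for random polynomials, such as the conditional theorem of Breuillard and Varj\'u \cite{BV}. That route relies on unique factorization in $\Z[x]$ and is not available modulo $n$. The cyclic question is the uniqueness question behind Elser's bit retrieval problem \cite{Els}, and it also arises in sparse multi-reference alignment \cite{GR}. Its analogue for signals with generic real weights is the subject of a conjecture of Bendory and Edidin \cite{BE}.

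A useful comparison is the work of Jeong and Miller \cite{JM} on the image of a random set of density $p$ under a linear form in $h$ variables. They show that the image fills its range at a \emph{global} threshold $p\asymp n^{-(h-1)/h}$, while the representation counts stay Poisson up to a larger \emph{local} threshold $p\asymp n^{-(h-2)/(h-1)}$, because dependence enters only through overlaps between representations. For the form $x-y$, the global threshold is $k\asymp n^{1/2}$ (see also \cite{HM}), and the local threshold is $k\asymp n$. The known uniqueness results stop at the first scale, where the set $A-A$ ceases to be informative. We show that uniqueness persists up to the second. It comes from two separate statements.
\begin{enumerate}
\item[(i)] \emph{Global rigidity}: any set with the same differences as $A$ almost coincides with a translate or reflection of $A$.
\item[(ii)] \emph{Local rigidity}: no small modification of $A$ has the same differences as $A$.
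\end{enumerate}
This answers the question above for all $k=o(n)$, and also at small positive densities. Our method does not reach density $1/2$, and we leave that case open.

\subsection{Notation and Conventions}

\subsubsection{Differences and homometry}
An \emph{isometry} of an abelian group is a translation $x\mapsto x+t$ or a reflection $x\mapsto t-x$. Finite sets $A$ and $B$ are \emph{homometric} if $r_A=r_B$. In that case $|A|=|B|$, since $r_A(0)=|A|$. We call $A$ \emph{rigid} if every set homometric to $A$ equals $\varphi(A)$ for some isometry $\varphi$. We write $I_N:=\{0,1,\dots,N\}$.

\subsubsection{The Fourier transform}
Throughout, $G$ is an abelian group of order $n$ which is generated by at most $d$ elements. For a character $\chi$ we put $\wh f(\chi):=\sum_xf(x)\chi(x)$, and we write $\wh A$ for the transform of $1_A$. The transform of $r_A$ is $|\wh A|^2$, so $A$ and $B$ are homometric exactly when $|\wh A|=|\wh B|$. For $j\ge1$, set
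\[
F_j(A):=\frac1n\sum_{\chi\ne1}|\wh A(\chi)|^{2j}.
\]

\subsubsection{Random models}
Given $k$, we write $p:=k/n$. Under $\Prob$, the set $A$ is a uniformly random $k$-subset of $G$. Under $\Prob_p$, it contains each element of $G$ independently with probability $p$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$ with $d$ fixed, uniformly in $G$ and $k$.

\subsubsection{Standing assumptions}
The notation $X\lesssim Y$ and $X=O(Y)$ means $|X|\le CY$ for an absolute constant $C$. The absolute constant $p_0$ is taken sufficiently small, and $n$ is taken sufficiently large in terms of $d$. In Sections \ref{sec:moments}--\ref{sec:local} we assume, unless we say otherwise, that $n^{1/7}\le k\le p_0n$, and we put
\[
\mu:=pk,\qquad \eta:=p^{1/4000},\qquad \omega:=\eta^{120}.
\]
Thus $\mu$ is the average value of $r_A$, and $\eta$ is smaller than any prescribed absolute constant. Since $k\ge n^{1/7}\ge p^{-1/7}$, we have
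\begin{equation}\label{eq:params}
k\ge\eta^{-500},\qquad \omega\ge k^{-0.21}.
\end{equation}

\subsection{Main Results}

\subsubsection{Finite groups}
The case $d=1$ of our first theorem concerns the beltway problem.

\begin{theorem}\label{thm:group}
There is an absolute constant $p_0>0$ such that the following holds for every fixed $d\ge1$. Let $G$ be an abelian group of order $n$ generated by at most $d$ elements, and let $1\le k\le p_0n$. Then a uniformly random $k$-subset of $G$ is rigid with high probability.
\end{theorem}

\subsubsection{Lattice cubes}
The case $d=1$ of our second theorem concerns the turnpike problem.

\begin{theorem}\label{thm:cube}
Fix $d\ge1$, and let $1\le k\le p_0(N+1)^d$. With probability tending to $1$ as $N\to\infty$, uniformly in $k$, a uniformly random $k$-subset of $I_N^d$ is rigid in $\Z^d$.
\end{theorem}

Conditioning on the size gives the following, which includes the whole sparse regime of \cite{HM,JM}.

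\begin{corollary}
Let $A$ contain each element of $G$, or of $I_N^d$, independently with probability $q\le p_0/2$. Then $A$ is rigid with high probability.
\end{corollary}

\subsubsection{Auxiliary remarks}

\begin{remark}
The theorems cannot hold for every sparse set. If the sums $u+v$ with $u\in U$ and $v\in V$ are distinct, then $U+V$ and $U-V$ are homometric, and in general they are not isometric. On the other hand, $r_{G\setminus A}=n-2|A|+r_A$, so Theorem \ref{thm:group} also holds for $k\ge(1-p_0)n$.
\end{remark}

\begin{remark}
As in \cite{JM}, we work with local counts beyond the global threshold, and organize moments by overlaps between representations. We prove the estimates we need directly. Describing a set through a small fingerprint and a container goes back to Kleitman and Winston \cite{KW}. The closest use of this idea that we know is by Alon and Pham \cite{AP}, who recover the popular differences of a set from a small random sample of it.
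\end{remark}

\subsection{Proof Outline}

For $k<n^{1/7}$, a random set satisfies no short additive relation, and rigidity is elementary. For larger $k$ the argument is as follows.

The counts $r_A(t)$ with $t\neq0$ have variance close to their mean $\mu$, as Poisson variables do. Consequently, for an average $x\in A$, the sum of $r_A(x-y)-\mu$ over $y\in A\setminus\{x\}$ is about $k$. For a typical $x\notin A$ this sum is much smaller. The excess has a simple source, namely the $k-1$ representations $x-y=x-y$, and computing it from $A$ requires knowing $x$ already.

Now suppose that $B$ is homometric to $A$. The same excess can then be computed from the differences of $B$. If $B$ is far from every isometric copy of $A$, we show that a portion of the excess is spread thinly over many elements of $B$. That portion is still visible when $B$ is replaced by two very small random samples. Hence half of $A$, together with these samples, confines many of the remaining elements of $A$ to a set of size far below $n$. The saving exceeds the cost of listing the samples, so few sets $A$ admit such a $B$. This is global rigidity.

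For local rigidity, put $f=1_A-1_B$. When $f$ is fixed, homometry is a system of linear equations in $1_A$, whose rank is governed by the support of $\wh f$. An uncertainty principle shows that this rank is large, and a union bound over $f$ finishes the proof.

\subsection{Organization}
Section \ref{sec:prelim} collects our tools, and Section \ref{sec:moments} contains the moment estimates. We prove global rigidity in Section \ref{sec:global} and local rigidity in Section \ref{sec:local}, which completes the proof of Theorem \ref{thm:group}. Theorem \ref{thm:cube} is deduced in Section \ref{sec:cube}. Section \ref{sec:future} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Enumeration}
The two lemmas of this subsection are elementary, and we prove them in Appendix \ref{sec:appendix}. Recall that $A$ is a \emph{$B_3$-set} if an equation $a_1+a_2+a_3=a_4+a_5+a_6$ in elements of $A$ forces the multisets $\{a_1,a_2,a_3\}$ and $\{a_4,a_5,a_6\}$ to be equal.

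\begin{lemma}\label{lem:B3}
Every finite $B_3$-set in an abelian group is rigid. A uniformly random $k$-subset of $G$ is a $B_3$-set with probability $1-O(3^dk^6/n)$.
\end{lemma}

\begin{lemma}\label{lem:count}
The following two statements hold.
\begin{enumerate}
\item[(i)] As $f$ ranges over the functions $G\to\Z$, the set $\supp\wh f$ takes at most $2^{3n^{1-1/(4d+4)}}$ values.
\item[(ii)] Let $S$ be a set of $R\geq1$ characters, and let $0<\alpha\le1$. At most $n(2e/\alpha)^{\alpha R}$ functions $f:G\to\{0,\pm1\}$ satisfy $\supp\wh f\subseteq S$ and $|\supp f|\le\alpha n$.
\end{enumerate}
\end{lemma}

\subsection{Concentration and Anticoncentration}
For $1\le k\le n/2$, Stirling's formula gives $\Prob_p(|A|=k)\gtrsim k^{-1/2}$. Hence every event $\mathcal E$ satisfies
\begin{equation}\label{eq:transfer}
\Prob(\mathcal E)\lesssim\sqrt k\;\Prob_p(\mathcal E).
\end{equation}

\begin{theorem}[Efron--Stein inequality, {\cite[Theorem 3.1]{BLM}}]\label{thm:ES}
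Under $\Prob_p$, every real function $F$ of $A$ satisfies
\[
\Var F(A)\le p\sum_{x\in G}\E\big[(F(A\triangle\{x\})-F(A))^2\big].
\]
\end{theorem}

The next observation is due to Odlyzko \cite{Odl}.

\begin{lemma}\label{lem:odl}
Let $X_1,\dots,X_m$ be independent real random variables, none of which takes any single value with probability greater than $\theta$. Then $(X_1,\dots,X_m)$ lies in a given affine subspace of codimension $c$ with probability at most $\theta^{c}$.
\end{lemma}

\begin{proof}
On the subspace, some $c$ coordinates are functions of the others. Condition on the others.
\end{proof}

\subsection{The Uniform Uncertainty Principle}
We use the upper half of the restricted isometry theorem of Rudelson and Vershynin \cite{RV}, applied to the characters of $G$.

\begin{theorem}[{\cite[Theorem 12.31]{FR}}]\label{thm:RIP}
There is an absolute constant $C_0$ with the following property. Let $M\ge C_0R\log^4n$, and let $x_1,\dots,x_M$ be independent uniformly random elements of $G$. With probability tending to $1$ as $n\to\infty$, every $f:G\to\mathbb C$ with $|\supp\wh f\,|\le R$ satisfies
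\[
\frac1M\sum_{i=1}^M|f(x_i)|^2\le\frac{3}{2n}\sum_{x\in G}|f(x)|^2 .
\]
\end{theorem}

\section{Moment Estimates}\label{sec:moments}

Here we isolate the properties of a random set on which global rigidity depends. The absolute constant $K\ge1$ below is fixed in the proof of Proposition \ref{prop:regular}.

\begin{definition}
A $k$-subset $A$ of $G$ is \emph{regular} if
\begin{enumerate}
\item[(R1)] $F_3(A)\le Kk^3$;
\item[(R2)] $F_2(A)\ge(2-\omega)k^2$;
\item[(R3)] $|A\cap(A+t)|\le\omega k$ for all $t\ne0$, and $|A\cap(t-A)|\le\omega k$ for all $t$.
\end{enumerate}
\end{definition}

By Parseval's identity, $F_2(A)=\sum_t(r_A(t)-\mu)^2$, and the term $t=0$ contributes about $k^2$. So (R2) asks that the other terms contribute about $k^2=n\mu$ or more, which is the Poisson value. By H\"older's inequality, (R1) implies that
\begin{equation}\label{eq:F2upper}
F_2(A)\le Kk^2.
\end{equation}

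\begin{proposition}\label{prop:regular}
A uniformly random $k$-subset of $G$ is regular with high probability.
\end{proposition}

\begin{proof}
By \eqref{eq:transfer}, it suffices to show that (R1)--(R3) fail with probability $O(k^{-0.58})$ under $\Prob_p$. Put $\zeta_x:=1_A(x)-p$, so that $\wh A(\chi)=\sum_x\zeta_x\chi(x)$ for $\chi\ne1$.

\smallskip
\emph{Expectations.} Expand $\E|\wh A(\chi)|^{2j}$ as a sum over $2j$-tuples, and group the tuples by their overlaps. A tuple contributes only if each of its values occurs at least twice. If it has $\ell\le j$ distinct values, it contributes at most $p^\ell$ in absolute value. Hence
\begin{equation}\label{eq:EF}
\E F_j\lesssim k^j\qquad(1\le j\le5).
\end{equation}
For $j=2$, write $\sigma^2=p(1-p)$. Evaluating the three pairings and the diagonal gives
\[
\E|\wh A(\chi)|^4=2n(n-1)\sigma^4+\Big(\Big|\sum_x\chi(2x)\Big|^2-n\Big)\sigma^4+n\,\E\zeta_0^4\ge(2n^2-3n)\sigma^4.
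\]
Since $1/n\le p$, it follows that $\E F_2\ge(2-9p)k^2\ge(2-\omega/2)k^2$.

\smallskip
\emph{Variances.} Let $j\in\{2,3\}$. For complex numbers $z,w$ with $|w|=1$,
\[
|z+w|^{2j}-|z|^{2j}=2j|z|^{2j-2}\re(\bar zw)+O(|z|^{2j-2}+1).
\]
Adding or deleting $x$ changes $\wh A(\chi)$ by $\pm\chi(x)$. It therefore changes $F_j$ by $O(|\Psi(x)|+F_{j-1}+1)$, where
\[
\Psi(x):=\frac1n\sum_{\chi\ne1}|\wh A(\chi)|^{2j-2}\,\overline{\wh A(\chi)}\,\chi(x).
\]
We have $\sum_x|\Psi(x)|^2=F_{2j-1}$ by Parseval, and $F_{j-1}^2\le F_{2j-2}$ by Cauchy--Schwarz. Theorem \ref{thm:ES} and \eqref{eq:EF} give
\[
\Var F_j\lesssim pk^{2j-1}+pn\,k^{2j-2}\lesssim k^{2j-1}.
\]
Choose $K$ so that $\E F_3\le(K-1)k^3$. By Chebyshev's inequality and \eqref{eq:params}, conditions (R1) and (R2) fail with probability $O(\omega^{-2}k^{-1})=O(k^{-0.58})$.

\smallskip
\emph{Overlaps.} Let $t\ne0$, and color $G$ with three colors so that $x$ and $x-t$ always have different colors. The pairs $\{x,x-t\}$ with $x$ of a given color are disjoint. So $|A\cap(A+t)|$ is a sum of three binomial variables, each with mean at most $np^2=pk$. For any $t$, the equation $2x=t$ has at most $2^d$ solutions, so $|A\cap(t-A)|$ is at most $2^d$ plus twice one such binomial variable. Each of these variables is at least $\omega k/3$ with probability at most $(3ep/\omega)^{\omega k/3}\le2^{-\omega k/3}$. Since $\omega k\ge k^{0.79}$ and $n\le k^7$, a union bound over $t$ shows that (R3) fails with probability $O(k^{-1})$.
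\end{proof}

\section{Global Rigidity}\label{sec:global}

Call a regular $k$-set $A$ \emph{exceptional} if some set $B$ homometric to $A$ satisfies
\begin{equation}\label{eq:far}
|\varphi(A)\cap B|\le(1-\eta)k\qquad\text{for every isometry }\varphi.
\end{equation}

\begin{proposition}\label{prop:global}
There are at most $2^{-\sqrt k}\binom nk$ exceptional sets.
\end{proposition}

Until Section \ref{subsec:enum}, we fix an exceptional set $A$ and a set $B$ as in \eqref{eq:far}. We use the parameters
\[
\gamma:=\frac{\eta^2}{64K},\qquad \varepsilon:=\eta^5,\qquad \delta:=\eta^{25},\qquad H:=\eta^{-51},\qquad \tau:=\frac{\varepsilon^2\eta k}{8}.
\]
By \eqref{eq:params}, each of $p$, $\omega$ and $H^2/k$ is at most $\delta/2$. Also $H^2\omega=\eta^{18}$.

\subsection{Setup}

Let $\kappa(z):=1_{\{z=0\}}-1/n$. For $x\in G$ and $X,U,V\subseteq G$, define the centered representation count
\[
T_x(X,U,V):=\sum_{y\in X}\sum_{u\in U}\sum_{v\in V}\kappa(x-y-u+v).
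\]
It is additive in each of its three arguments, and Parseval's identity gives
\begin{equation}\label{eq:TL2}
\sum_{x\in G}T_x(X,U,V)^2=\frac1n\sum_{\chi\ne1}|\wh X(\chi)|^2|\wh U(\chi)|^2|\wh V(\chi)|^2.
\end{equation}
The sum of $\kappa$ over any subset of $G$ lies in $[-1,1]$. Therefore
\begin{equation}\label{eq:crude}
|T_x(X,U,V)|\le\min\{|X||U|,\ |X||V|,\ |U||V|\}.
\end{equation}

Next, put
\[
g_0(t):=r_B(t)-\mu,\qquad g_+(t):=|(A+t)\cap B|-\mu,\qquad g_-(t):=|(t-A)\cap B|-\mu.
\]
These functions have mean zero. Their transforms have modulus $|\wh A(\chi)|^2$ at every $\chi\ne1$, because $|\wh B|=|\wh A|$. Hence
\begin{equation}\label{eq:gL2}
\sum_tg_0(t)^2=\sum_tg_+(t)^2=\sum_tg_-(t)^2=F_2(A)\le Kk^2.
\end{equation}
They appear when one argument of $T_x$ is a singleton:
\begin{equation}\label{eq:marginals}
T_x(\{y\},B,B)=g_0(x-y),\quad T_x(A,\{u\},B)=g_+(u-x),\quad T_x(A,B,\{v\})=g_-(x+v).
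\end{equation}
Write $M(x):=T_x(A,B,B)$. Using $r_A=r_B=g_0+\mu$ and \eqref{eq:TL2}, we obtain
\begin{equation}\label{eq:M}
\sum_{x\in A}M(x)=\sum_tr_A(t)g_0(t)=F_2(A),\qquad \sum_{x\in G}M(x)^2=F_3(A).
\end{equation}

Call an isometry $\varphi$ \emph{heavy} if $|\varphi(A)\cap B|>\delta k$, and let $\mathcal H$ be the set of heavy isometries. The value of $g_+$ or $g_-$ corresponding to a heavy isometry is at least $\delta k/2$. So \eqref{eq:gL2} gives $|\mathcal H|\le8K\delta^{-2}\le H$. By (R3), the images of $A$ under two distinct isometries share at most $\omega k$ elements. Consequently
\begin{equation}\label{eq:heavy}
\sum_{\varphi\in\mathcal H}|\varphi(A)\cap B|\le|B|+H^2\omega k\le(1+\eta/8)k.
\end{equation}

For each $x\in A$, we now discard $x$ itself and its images under heavy isometries. Set
\[
P_x:=B\cap\{\varphi(x):\varphi\in\mathcal H\text{ a translation}\},\qquad
P'_x:=B\cap\{\varphi(x):\varphi\in\mathcal H\text{ a reflection}\},
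\]
and
\[
A_x:=A\setminus\{x\},\qquad B_x:=B\setminus P_x,\qquad B'_x:=B\setminus P'_x,\qquad m(x):=T_x(A_x,B_x,B'_x).
\]
The quantity $\nu(x):=|P_x|+|P'_x|$ is the number of $\varphi\in\mathcal H$ with $\varphi(x)\in B$. Thus
\begin{equation}\label{eq:nu}
\nu(x)\le H,\qquad\sum_{x\in A}\nu(x)=\sum_{\varphi\in\mathcal H}|\varphi(A)\cap B|\le2k.
\end{equation}

\subsection{Expectation}
We first show that a positive excess survives these deletions. This is the only step which uses \eqref{eq:far}.

\begin{lemma}\label{lem:signal}
The set $A^*:=\{x\in A:m(x)\ge\eta k/2\}$ has at least $\gamma k$ elements.
\end{lemma}

\begin{proof}
Expand $m(x)$ by additivity into eight terms. The three terms which involve exactly one of $\{x\}$, $P_x$, $P'_x$ are evaluated by \eqref{eq:marginals}. By \eqref{eq:crude}, the four terms which involve at least two of them total at most $\nu(x)+2|P_x||P'_x|\le2H^2$ in absolute value. So
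\begin{equation}\label{eq:expand}
m(x)=M(x)-(k-\mu)-\sum_{\substack{\varphi\in\mathcal H\\ \varphi(x)\in B}}\big(|\varphi(A)\cap B|-\mu\big)+\rho(x),\qquad|\rho(x)|\le2H^2.
\end{equation}
Sum this over $x\in A$. By \eqref{eq:M}, (R2), \eqref{eq:far} and \eqref{eq:heavy},
\begin{align*}
\sum_{x\in A}m(x)&\ge(2-\omega)k^2-k^2-\sum_{\varphi\in\mathcal H}|\varphi(A)\cap B|^2-2H^2k\\
&\ge\big(1-\omega-(1-\eta)(1+\eta/8)-2H^2/k\big)k^2\ \ge\ \tfrac34\eta k^2.
\end{align*}
Hence $\sum_{x\in A^*}m(x)\ge\eta k^2/4$. The terms subtracted in \eqref{eq:expand} are nonnegative, so $M(x)\ge m(x)-2H^2$, and therefore $\sum_{x\in A^*}M(x)\ge\eta k^2/8$. Cauchy--Schwarz, \eqref{eq:M} and (R1) now give $|A^*|\cdot Kk^3\ge\eta^2k^4/64$.
\end{proof}

\subsection{Concentration}
Let $Z$ contain each element of $G$ with probability $1/2$. Let $U$ and $V$ each contain each element of $B$ with probability $\varepsilon$. All of these choices are independent. For $x\in A$, put
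\[
Q_x:=T_x(A_x\cap Z,\ B_x\cap U,\ B'_x\cap V),\qquad\text{so that}\qquad\E Q_x=\varepsilon^2m(x)/2.
\]

\begin{lemma}\label{lem:variance}
We have $\sum_{x\in A}\Var Q_x\lesssim\delta k^3$.
\end{lemma}

\begin{proof}
The variable $Q_x$ is the sum of $\kappa(x-y-u+v)1_Z(y)1_U(u)1_V(v)$ over $(y,u,v)\in A_x\times B_x\times B'_x$. We split its variance according to the positions in which two such triples overlap. For a nonempty set $J$ of the three positions, let $\Sigma_J(x)$ be obtained by summing $\kappa(x-y-u+v)$ over the variables outside $J$, squaring, and then summing over the variables in $J$. Writing each indicator as its mean plus a centered variable produces an orthogonal expansion of $Q_x$. All of the means and variances involved are at most $1$, so
\[
\Var Q_x\le\sum_{J\ne\emptyset}\Sigma_J(x).
\]

Suppose first that $|J|=1$. By \eqref{eq:crude}, \eqref{eq:marginals} and \eqref{eq:nu}, the inner sum is within $H+1$ of $g_0(x-y)$, $g_+(u-x)$ or $g_-(x+v)$, according to the position. If $y\in A_x$, then $x-y\ne0$. If $u\in B_x$, then translation by $u-x$ is not heavy. If $v\in B'_x$, then the reflection $z\mapsto x+v-z$ is not heavy. Hence (R3) and \eqref{eq:gL2} give
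\begin{align*}
\sum_{x\in A}\sum_{y\in A_x}g_0(x-y)^2&=\sum_{t\ne0}r_A(t)\,g_0(t)^2\le\omega k\cdot Kk^2,\\
\sum_{x\in A}\sum_{u\in B_x}g_+(u-x)^2&=\sum_{t:\,|(A+t)\cap B|\le\delta k}|(A+t)\cap B|\,g_+(t)^2\le\delta k\cdot Kk^2,\\
\sum_{x\in A}\sum_{v\in B'_x}g_-(x+v)^2&=\sum_{t:\,|(t-A)\cap B|\le\delta k}|(t-A)\cap B|\,g_-(t)^2\le\delta k\cdot Kk^2.
\end{align*}
So $\sum_{x\in A}\Sigma_J(x)\lesssim\delta k^3+H^2k^2\lesssim\delta k^3$.

Now suppose that $|J|\ge2$. Let $W(x)=M(x)+pk^2$ be the number of triples $(y,u,v)\in A\times B\times B$ with $x=y+u-v$. If $|J|=2$, each inner sum has the form $i-\theta$. Here $0\le\theta\le p$, and $i\in\{0,1\}$ records whether the given pair extends to a triple in $A_x\times B_x\times B'_x$ with $x=y+u-v$. Since $(i-\theta)^2\le i+p^2$, we get $\Sigma_J(x)\le W(x)+p^2k^2$. The same bound holds if $|J|=3$, because $\kappa(z)^2\le1_{\{z=0\}}+n^{-2}$. By \eqref{eq:M} and \eqref{eq:F2upper},
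\[
\sum_{x\in A}\Sigma_J(x)\le F_2(A)+pk^3+p^2k^3\lesssim\delta k^3.\qedhere
\]
\end{proof}

For arbitrary sets $X,U,V\subseteq G$, define the \emph{container}
\[
\mathcal C(X,U,V):=\{x\in G:T_x(X,U,V)\ge\tau\}.
\]
Its definition does not refer to $A$ or $B$.

\begin{lemma}\label{lem:container}
Let $\mathcal C=\mathcal C(A\cap Z,U,V)$. With probability at least $\gamma/16$ over $Z$, $U$ and $V$,
\begin{equation}\label{eq:good}
|(A\setminus Z)\cap\mathcal C|\ge\gamma k/8,\qquad|\mathcal C|\le\eta^{-25}k,\qquad|U|+|V|\le\eta^{5/2}k.
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in A^*$, so that $\E Q_x\ge2\tau$. If $x\notin Z$ and $U\cap P_x=V\cap P'_x=\emptyset$, then $T_x(A\cap Z,U,V)=Q_x$. The event $x\notin Z$ is independent of $(Q_x,U,V)$. By Chebyshev's inequality, $x$ therefore lies in $(A\setminus Z)\cap\mathcal C$ with probability at least
\[
\tfrac12\big(1-\varepsilon\nu(x)-\tau^{-2}\Var Q_x\big).
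\]
By \eqref{eq:nu} and Lemma \ref{lem:variance}, the last two terms in the bracket sum over $x$ to
\[
O(\varepsilon k+\delta\varepsilon^{-4}\eta^{-2}k)=O(\eta^3k),
\]
which is at most $\gamma k/2$. So Lemma \ref{lem:signal} gives $\E|(A\setminus Z)\cap\mathcal C|\ge\gamma k/4$. This random variable is at most $k$, and so the first inequality in \eqref{eq:good} holds with probability at least $\gamma/8$.

For every $\chi$, the transforms of $A\cap Z$, $U$ and $V$ at $\chi$ are independent, and each has mean square at most $|\wh A(\chi)|^2+k$. By \eqref{eq:TL2} and (R1),
\[
\E|\mathcal C|\le\frac1{\tau^2n}\sum_{\chi\ne1}\big(|\wh A(\chi)|^2+k\big)^3\lesssim\frac{k^3}{\tau^2}\lesssim\eta^{-22}k.
\]
Also $\E(|U|+|V|)=2\eta^5k$. By Markov's inequality, the second or third inequality in \eqref{eq:good} fails with probability $O(\eta^{5/2})$, which is at most $\gamma/16$.
\end{proof}

\subsection{Counting Exceptional Sets}\label{subsec:enum}

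\begin{proof}[Proof of Proposition \ref{prop:global}]
Say that a set $Z\subseteq G$ \emph{compresses} a $k$-set $A$ if \eqref{eq:good} holds for some $U,V\subseteq G$, where $\mathcal C=\mathcal C(A\cap Z,U,V)$. The distribution of $Z$ in Lemma \ref{lem:container} does not depend on $A$. By averaging, some fixed $Z$ compresses at least a proportion $\gamma/16$ of the exceptional sets. We bound the number of sets which this $Z$ compresses.

Put $j:=\lceil\gamma k/8\rceil$ and $s:=\eta^{5/2}k$, so that $16s\le j$. If $Z$ compresses $A$, choose a $j$-subset $Y$ of $(A\setminus Z)\cap\mathcal C$. We specify $A$ in three steps.
\begin{enumerate}
\item Choose $A\setminus Y$. There are $\binom n{k-j}\le(2p)^j\binom nk$ choices. This determines $A\cap Z$, because $Y$ is disjoint from $Z$.
\item Choose $U$ and $V$. There are at most $(en/s)^{2s}\le p^{-4s}\le p^{-j/4}$ choices. Now $\mathcal C$ is determined.
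\item Choose $Y\subseteq\mathcal C$. There are at most $(e\eta^{-25}k/j)^j\le\eta^{-28j}\le p^{-j/100}$ choices.
\end{enumerate}
The proportion of $k$-sets which are exceptional is thus at most
\[
\frac{16}{\gamma}\,(2p^{0.74})^j\le p^{j/2-1}.
\]
By \eqref{eq:params} we have $j\ge4\sqrt k$, so this is at most $2^{-\sqrt k}$.
\end{proof}

\section{Local Rigidity}\label{sec:local}

\begin{proposition}\label{prop:local}
With high probability, a uniformly random $k$-subset $A$ of $G$ is not homometric to any set $B\neq A$ with $|A\setminus B|\le\eta k$.
\end{proposition}

\begin{proof}
For such a set $B$, the function $f:=1_A-1_B$ is nonzero, takes values in $\{0,\pm1\}$, and satisfies
\begin{equation}\label{eq:f}
|\supp f|\le2\eta k,\qquad\sum_{x\in A}f(x)^2=\frac12\sum_{x\in G}f(x)^2.
\end{equation}
Moreover, the condition $|\wh A-\wh f\,|=|\wh A|$ reads
\begin{equation}\label{eq:linear}
2\re\big(\wh A(\chi)\overline{\wh f(\chi)}\big)=|\wh f(\chi)|^2\qquad\text{for all }\chi.
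\end{equation}
Write $R(f):=|\supp\wh f\,|$ and $R_0:=n/(8C_0\log^4n)$.

\smallskip
\emph{Step 1: the Fourier support is large.} Generate $A$ as the first $k$ distinct terms of a sequence $x_1,x_2,\dots$ of independent uniform elements of $G$, and let $M:=\lfloor n/4\rfloor$. The probability that $x_1,\dots,x_M$ take fewer than $k$ values is at most $2^np^M=o(1)$. So by Theorem \ref{thm:RIP}, with high probability every function $f$ with $R(f)\le R_0$ satisfies
\[
\sum_{x\in A}|f(x)|^2\le\sum_{i=1}^M|f(x_i)|^2\le\frac38\sum_{x\in G}|f(x)|^2.
\]
This is incompatible with \eqref{eq:f}. We may therefore restrict attention to the family
\[
\mathcal F:=\big\{f:G\to\{0,\pm1\}\ :\ |\supp f|\le2\eta k,\ R(f)>R_0\big\},
\]
which does not depend on $A$.

\smallskip
\emph{Step 2: a fixed function.} For fixed $f$, \eqref{eq:linear} is a system of linear equations in $1_A\in\R^G$. The equation indexed by $\chi\in\supp\wh f$ has coefficient vector $x\mapsto2\re(\chi(x)\overline{\wh f(\chi)})$. This vector is nonzero: either $\chi$ and $\bar\chi$ are linearly independent, or both $\chi$ and $\wh f(\chi)$ are real. Vectors arising from different pairs $\{\chi,\bar\chi\}$ are orthogonal. The system thus has rank at least $R(f)/2$. By Lemma \ref{lem:odl}, it holds under $\Prob_p$ with probability at most $(1-p)^{R(f)/2}\le e^{-pR(f)/2}$. In view of \eqref{eq:transfer}, it remains to prove that
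\begin{equation}\label{eq:goal}
\sum_{f\in\mathcal F}e^{-pR(f)/2}=o(k^{-1/2}).
\end{equation}

\smallskip
\emph{Step 3: the union bound.} Suppose that $p\le(\log n)^{-24000}$, so that $\eta\le(\log n)^{-6}$. Then $|\mathcal F|\le(2n+1)^{2\eta k}\le\exp(4k/\log^5n)$. The sum in \eqref{eq:goal} is at most
\[
\exp\Big(\frac{4k}{\log^5n}-\frac{k}{16C_0\log^4n}\Big),
\]
which is $o(k^{-1/2})$ because $k\ge n^{1/7}$.

Suppose instead that $p>(\log n)^{-24000}$. Apply Lemma \ref{lem:count}(ii) with $\alpha=2\eta p$. For a given set $S$ of $R$ characters, the number of $f\in\mathcal F$ with $\supp\wh f=S$ is at most
\[
n\exp\Big(2\eta pR\log\frac e{\eta p}\Big)\le ne^{pR/4},
\]
since $\eta\log(1/p)\to0$ as $p\to0$. By Lemma \ref{lem:count}(i), the sum in \eqref{eq:goal} is at most
\[
2^{3n^{1-1/(4d+4)}}\cdot ne^{-pR_0/4}.
\]
Here $pR_0\gtrsim n(\log n)^{-24004}$, so \eqref{eq:goal} holds again.
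\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
If $k<n^{1/7}$, the theorem follows from Lemma \ref{lem:B3}. Otherwise, by Propositions \ref{prop:regular}, \ref{prop:global} and \ref{prop:local}, with high probability $A$ is regular, is not exceptional, and satisfies the conclusion of Proposition \ref{prop:local}. Let $B$ be homometric to $A$. Since $A$ is not exceptional, $|\varphi(A)\cap B|>(1-\eta)k$ for some isometry $\varphi$. The set $\varphi^{-1}(B)$ is homometric to $A$ and misses fewer than $\eta k$ of its elements. Hence $\varphi^{-1}(B)=A$.
\end{proof}

\section{Rigidity in Lattice Cubes}\label{sec:cube}

Reduction modulo $N+1$ identifies $I_N^d$ with $G=(\Z/(N+1)\Z)^d$. Theorem \ref{thm:group} then leaves only one kind of ambiguity, in which the cube is cut and the pieces are interchanged. The next lemma rules this out. For $1\le t\le N$, say that $w:I_N\to\R$ is \emph{balanced at $t$} if $w$ is not identically zero on either of $[0,t-1]$ and $[t,N]$, and the function
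\[
D(z):=\sum_{\substack{a<t\le b\\ b-a=z}}w(a)w(b)
\]
satisfies $D(z)=D(N+1-z)$ for all $z$.

\begin{lemma}\label{lem:cut}
Let $N\ge3$ and $0<p\le1/2$, and let $w(0),\dots,w(N)$ be independent $\Bin(m,p)$ variables. For each $t$, the probability that $w$ is balanced at $t$ is at most $\exp\big(-\frac{N+1}8\min\{mp,\frac14\}\big)$.
\end{lemma}

\begin{proof}
Let $I$ be the longer of the two intervals, and condition on the restriction of $w$ to the other one. We may assume that this restriction is nonzero. The symmetry of $D$ is then a homogeneous linear system in $v=w|_I$. For a nonzero real solution $v$, the least and greatest points of $\supp D$ add up to $N+1$. This forces $\min\supp v+\max\supp v=c$, where $c$ depends only on the conditioning. So no nonzero solution is supported on $\{z\in I:z<c/2\}$, and none is supported on $\{z\in I:z>c/2\}$. One of these two sets has at least $(|I|-1)/2\ge(N+1)/8$ points. The solution space therefore has codimension at least $(N+1)/8$.

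By Lemma \ref{lem:odl}, it suffices to show that every atom of $\Bin(m,p)$ has mass at most $e^{-\min\{mp,1/4\}}$. The mass of the largest atom is nonincreasing in $m$, so we may replace $m$ by $m'=\min\{m,\lfloor1/p\rfloor\}$. Then $m'p\ge\min\{mp,1/2\}$, and the atom at $0$ has mass between $1/4$ and $e^{-m'p}$. Every other atom has mass at most $3/4\le e^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
Put $n=(N+1)^d$, and let $\bar A\subseteq G$ be the reduction of $A$. It is a uniformly random $k$-subset of $G$. If $k<n^{1/7}$, then $\bar A$ is a $B_3$-set with high probability. In that case so is $A$, and Lemma \ref{lem:B3} applies.

Assume that $k\ge n^{1/7}$. For $1\le i\le d$, let $w_i(z)$ be the number of points of $A$ whose $i$th coordinate is $z$. Under $\Prob_p$, these are independent $\Bin((N+1)^{d-1},p)$ variables for each fixed $i$. By Lemma \ref{lem:cut} and \eqref{eq:transfer}, the probability that some $w_i$ is balanced at some $t$ is
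\[
O\Big(\sqrt k\,dN\exp\Big(-\tfrac18\min\Big\{k,\tfrac{N+1}4\Big\}\Big)\Big)=o(1).
\]
Together with Theorem \ref{thm:group}, this allows us to assume that no $w_i$ is balanced anywhere and that $\bar A$ is rigid.

Let $B\subseteq\Z^d$ be homometric to $A$. In each coordinate, $B$ has the same width as $A$, which is at most $N$. So $B$ reduces injectively to a set $\bar B$, and $\bar B$ is homometric to $\bar A$. After applying an isometry of $\Z^d$ to $B$, we may assume that $\bar B=\bar A$ and that $B\subseteq\prod_i[t_i,t_i+N]$ with $0\le t_i\le N$. Then $B$ is obtained from $A$ by adding $N+1$ to the $i$th coordinate of a point whenever that coordinate is less than $t_i$.

Suppose that, for some $i$, the set $A$ has points with $i$th coordinate less than $t_i$ and points with $i$th coordinate at least $t_i$. Compare the positive differences of $i$th coordinates in $A$ and in $B$. Pairs on the same side of the cut contribute equally to both. A pair on opposite sides which contributes $z$ in $A$ contributes $N+1-z$ in $B$. So $w_i$ is balanced at $t_i$, a contradiction. Hence there is no such $i$, and $B$ is a translate of $A$.
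\end{proof}

\section{Future Directions}\label{sec:future}

\subsection{Dense Sets}
The main remaining question is whether almost every subset of $\Z/n\Z$ is rigid. In Section \ref{subsec:enum}, each element placed in the container saves about $\log(1/p)$ bits, less a loss from the size of the container. This is a net gain only when $p$ is small. Since $p=1/2$ also lies beyond the Poisson range of \cite{JM}, we expect that it needs a different idea.

\subsection{Algorithms}
Our proof is a counting argument and gives no efficient way to find $A$. Is there a polynomial-time algorithm which recovers a random subset of $\Z/n\Z$ from its differences when $k=n^{1/2+\varepsilon}$?

\subsection{Other Groups and Weights}
Bounded rank is used to control torsion and to count Fourier supports in Lemma \ref{lem:count}(i). It would be interesting to treat groups such as $\mathbb F_2^m$, in which translations and reflections coincide. One may also allow $B$ to be any real signal with $k$ nonzero entries, as in \cite{BE}. The union bound in Section \ref{sec:local} would then have to range over a continuum.

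\appendix

\section{Proofs for Section \ref{sec:prelim}}\label{sec:appendix}

\begin{proof}[Proof of Lemma \ref{lem:B3}]
Let $A$ be a $B_3$-set with $|A|\ge2$, smaller sets being trivially rigid. Let $B$ be homometric to $A$, and translate $B$ so that $0\in B$. Each $b\in B\setminus\{0\}$ lies in $B-B=A-A$, so we may write $b=a_b-a'_b$ with distinct $a_b,a'_b\in A$. For distinct $b,c\in B\setminus\{0\}$, we also have $b-c=a-a'$ for some $a,a'\in A$. The $B_3$ property gives the equality of multisets
\[
\{a_b,a'_c,a'\}=\{a'_b,a_c,a\}.
\]
If $a_b\ne a_c$ and $a'_b\ne a'_c$, then neither $a_b$ nor $a'_c$ can be matched with $a'_b$ or $a_c$, which is impossible. So any two of the distinct pairs $(a_b,a'_b)$ agree in one coordinate. It follows that all of them agree in the same coordinate. Hence $B\subseteq a-A$ or $B\subseteq A-a$ for some $a\in A$, and equality holds because $|B|=|A|$.

If $A\subseteq G$ is not a $B_3$-set, then $\sum_{i=1}^jc_ix_i=0$ for some $j\le6$, distinct $x_i\in A$, and integers $c_i$ with $1\le|c_i|\le3$. There are $O(1)$ such equations. Each has at most $3^dn^{j-1}$ solutions in $G$, and a given set of $j$ elements lies in $A$ with probability at most $(k/n)^j$. The second statement follows.
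\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
(i) Call two characters equivalent if they generate the same subgroup of the dual group. If $f$ is integer-valued, its Fourier coefficients at equivalent characters are Galois conjugates. So $\supp\wh f$ is a union of equivalence classes, and it suffices to count the classes. Put $L=n^{1/(2d+2)}$. At most $\ell^d$ characters have order $\ell$, so at most $L^{d+1}=\sqrt n$ characters have order at most $L$. The class of a character of order $\ell>L$ has $\phi(\ell)\ge\sqrt{L/2}$ members, where $\phi$ is Euler's function. The number of classes is therefore at most $\sqrt n+n\sqrt{2/L}\le3n^{1-1/(4d+4)}$.

(ii) The complex functions with $\supp\wh f\subseteq S$ form a translation-invariant space of dimension $R$. There is a set $I\subseteq G$ of size $R$ such that a function in this space is determined by its values on $I$. By invariance, every translate of $I$ has the same property. If $|\supp f|\le\alpha n$, then by averaging some translate of $I$ contains at most $\alpha R$ points of $\supp f$. We specify $f$ by this translate, these points, and the signs of $f$ at them. The number of choices is at most
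\[
n\sum_{i\le\alpha R}\binom Ri2^i\le n(2e/\alpha)^{\alpha R}.\qedhere
\]
\end{proof}

\end{document}
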